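\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\nd{\noindent}
\def\G{\mathcal G}

\title{\bf Bounding products of conformal radii via cone spherical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\nd{\small {\bf Abstract:} {\it Goluzin's problem} asks for the maximum of the M\"obius invariant product of the conformal radii of $n$ disjoint simply connected domains. By passing through a family of cone spherical metrics and cutting each of them along a ribbon graph, we obtain an explicit bound for every $n\geq4$, attained exactly by the regular tetrahedron, octahedron and icosahedron. In particular, the maximum for twelve domains is $5^{30/11}\,432^{-12/5}$.}

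\section{Introduction}

The theory of non-overlapping domains began with Lavrentiev's inequality \cite{Lav} for two conformal radii. Its extension to $n$ domains with freely moving centers is the problem of maximizing the invariant $J_n$ defined in \eqref{eq:J} below. Goluzin \cite{Gol} solved it for $n=3$, and Kuz'mina \cite{Kuz80} and Fedorov \cite{Fed} for $n=4$. Later Kuz'mina treated $n=5$ \cite{Kuz02} and even $n$ \cite{Kuz11} under symmetry assumptions on the centers. We know of no published solution for any $n\geq5$ without such an assumption. Two features make the problem hard.\\

\nd $\bullet$ For fixed centers, the best domains are the discs cut out by a Strebel differential \cite[\S 23]{Str}. Its critical graph changes with the centers, and for $n=12$ thousands of graphs occur.\\

\nd $\bullet$ The denominator of $J_n$ is the product of all mutual distances of the centers. It couples distant domains, and it has to be bounded from below, whereas the estimates known for Fekete points bound it from above.\\

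We deal with both difficulties by changing the metric of the sphere. Our results, stated precisely in the two subsections below, are as follows.\\

\nd {\it The logarithm of the denominator of $J_n$ is an average of local quantities over the cone spherical metrics with $n$ equal angles {\rm (Lemma \ref{lem:key})}. For each of these metrics, strips glued along its Voronoi graph give a sharp inequality for conformal radii {\rm (Theorem \ref{thm:cone})}. Averaging these inequalities bounds $J_n$ for every $n\geq 4$ {\rm (Theorem \ref{thm:main})} and solves Goluzin's problem for twelve domains {\rm (Corollary \ref{cor:twelve})}.}\\

Several ingredients come from earlier work. Counting the triangles of a Voronoi decomposition is the method of L. Fejes T\'oth \cite{FT}. The comparison of discs with strips goes back to Emel'yanov \cite{Em} and Kuz'mina. Reduced moduli of triangles, their Gamma function formulas and the optimality of isosceles triangles were used for a single Euclidean or hyperbolic polygon by Solynin \cite{Sol} and Barnard--Hadjicostas--Solynin \cite{BHS}. Lemma \ref{lem:key} is an integrated form of the rule for differentiating the Liouville action with respect to the cone angles, due to A. and Al. Zamolodchikov \cite{ZZ}; see also Kalvin \cite{Kal}. We prove the versions that we need.

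\subsection{Conformal radii}

Let $D_1,\dots,D_n$ be pairwise disjoint simply connected domains in $\overline{\mathbb C}$, and let $z_k\in D_k\cap\mathbb C$. We call this a {\it configuration}. The Green function of $D_k$ with pole $z_k$ has the expansion
\[ G_k(z)=-\log|z-z_k|+\log R_k+o(1), \]
and $R_k$ is the {\it conformal radius} of $D_k$ at $z_k$. Put
\begin{equation}\label{eq:J}
J_n=\prod_{k=1}^nR_k\,\prod_{k<l}|z_k-z_l|^{-2/(n-1)} .
\end{equation}
This number is invariant under M\"obius transformations, so it is also defined when a center is $\infty$. We identify $\overline{\mathbb C}$ with the unit sphere by stereographic projection.

\begin{defn}
{\rm A configuration is {\it Platonic} if, after a M\"obius transformation, the $z_k$ are the vertices of a regular tetrahedron, octahedron or icosahedron, and $D_k$ is the set of points of the sphere that are closer to $z_k$ than to any other vertex.}
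\end{defn}

Throughout the paper $p=6-12/n$. For $1/6<x\leq1/3$ define $\rho(x)>0$ by
\begin{equation}\label{eq:rho}
\rho(x)^2=\frac{6x-1}{6x+1}\cdot\frac{\Gamma(1-x)^2\,\Gamma(\frac56+x)\,\Gamma(\frac76+x)}{\Gamma(1+x)^2\,\Gamma(\frac56-x)\,\Gamma(\frac76-x)} .
\end{equation}

\begin{thm}\label{thm:main}
Every configuration of $n\geq4$ domains satisfies
\begin{equation}\label{eq:main}
\log J_n\leq\frac{n^2}{n-1}\left(1+\frac n2\int_{1-2/n}^{1}\log\bigl(\alpha\,\rho(\alpha/p)\bigr)\,d\alpha\right).
\end{equation}
Equality holds if and only if $n\in\{4,6,12\}$ and the configuration is Platonic.
\end{thm}

For $n=4$ this recovers the theorem of Kuz'mina and Fedorov. The main case is the following one.

\begin{cor}\label{cor:twelve}
Every configuration of twelve domains satisfies
\[ J_{12}\leq5^{30/11}\,432^{-12/5}. \]
Equality holds exactly when, up to a M\"obius transformation, the domains are the faces of the regular spherical dodecahedron and the $z_k$ are their centers.
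\end{cor}

\subsection{Cone spherical metrics}

Let $1-2/n<\alpha<1$. There is a unique conformal metric $ds_\alpha^2=e^{2u}|dz|^2$ of curvature one on $\overline{\mathbb C}$ with cone angle $2\pi\alpha$ at each of $z_1,\dots,z_n$ (Theorem \ref{thm:known}). Define $c_k(\alpha)$ by
\[ u(z)=(\alpha-1)\log|z-z_k|+c_k(\alpha)+o(1)\qquad(z\to z_k). \]
It is convenient to write $\alpha=1-2\tau/n$ with $0<\tau<1$. The mutual distances of the centers can be recovered from the $c_k$.\\

\nd{\bf The key identity} (Lemma \ref{lem:key})
\[ \int_0^1\frac1n\sum_{k=1}^nc_k(\alpha)\,d\tau=\log2-1-\frac2{n^2}\sum_{k<l}\log|z_k-z_l| . \]

Let $r$ be the distance from $z_k$ in the metric $ds_\alpha^2$. We call
\[ \rho_k=\lim_{z\to z_k}e^{\alpha G_k(z)}\tan(r/2) \]
the {\it intrinsic radius} of $D_k$. Since $r\sim e^{c_k}|z-z_k|^\alpha/\alpha$, we have
\begin{equation}\label{eq:intrinsic}
\log\rho_k=\alpha\log R_k+c_k(\alpha)-\log(2\alpha).
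\end{equation}

\begin{thm}\label{thm:cone}
For every configuration of $n\geq4$ domains and every $\alpha\in(1-2/n,1)$,
\[ (\rho_1\cdots\rho_n)^{1/n}\leq\rho(\alpha/p), \]
with equality if and only if the configuration is Platonic.
\end{thm}

Section \ref{sec:voronoi} collects the facts that we need on cone spherical metrics and their Voronoi graphs, and describes the Platonic examples. In Section \ref{sec:main} we prove the key identity and deduce Theorem \ref{thm:main} and Corollary \ref{cor:twelve} from Theorem \ref{thm:cone}. That theorem is proved in Section \ref{sec:cone}. Section \ref{sec:other} comments on the scope of the bound.

\section{Cone spherical metrics and Voronoi graphs}\label{sec:voronoi}

We use the following known results.

\begin{thm}\label{thm:known}
Let $z_1,\dots,z_n$ be distinct points, $n\geq3$, and let $1-2/n<\alpha<1$.
\begin{enumerate}
\item {\rm (Troyanov \cite{Tr}, Luo--Tian \cite{LT})} The metric $ds_\alpha^2$ exists and is unique.
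\item {\rm (\cite[Proposition 4]{Br})} In a suitable holomorphic coordinate $v$ centered at $z_k$, it equals $4\alpha^2|v|^{2\alpha-2}(1+|v|^{2\alpha})^{-2}|dv|^2$. Thus $\tan(r/2)=|v|^\alpha$.
\item {\rm (Alexandrov \cite[\S5.3]{Al}; see also \cite{LT})} The surface $X=(\overline{\mathbb C},ds_\alpha^2)$ is isometric to the boundary of a convex polytope in $\mathbb S^3$ whose vertices are the cone points. The polytope may degenerate to a doubly covered convex polygon.
\end{enumerate}
\end{thm}

The {\it Voronoi graph} $\G$ of $X$ is the set of points from which there are at least two shortest geodesics to the set $\{z_1,\dots,z_n\}$. By \cite[Section 4]{MP}, it is a finite graph with geodesic edges whose vertices have valency at least three. Its complement consists of $n$ open discs, the {\it cells}, each star-shaped about one cone point. Hence $\G$ is connected, and by Euler's formula it has at most $3n-6$ edges. We insert vertices of valency two until it has exactly $3n-6$ edges.

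Join each vertex to the cone points by all its shortest geodesics. This cuts $X$ into $6n-12$ pieces. Each piece has a cone point as its {\it apex} and an edge of $\G$ as its {\it base}.

\begin{lem}\label{lem:voronoi}
Each piece is a spherical triangle contained in the open hemisphere centered at its apex. The two triangles with a common base are mirror images of each other.
\end{lem}

\begin{proof}
The polytope of Theorem \ref{thm:known} contains no pair of antipodal points, since otherwise it would be a suspension and $X$ would have at most two cone points. So each face is the convex hull of its vertices $v_i\in\mathbb R^4$. A point $y$ of the face can be written as $\sum\lambda_iv_i$ with $\lambda_i\geq0$, and $1=\sum\lambda_i\langle y,v_i\rangle$ shows that $\langle y,v_i\rangle>0$ for some $i$. Thus every point of $X$ is at distance less than $\pi/2$ from a cone point.

Developing a piece from its apex, we therefore obtain the cone over a geodesic arc in the open hemisphere. This is a triangle with apex angle less than $\pi$. Every point of an edge is equidistant from the two apexes, which gives the last assertion.
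\end{proof}

\begin{ex}\label{ex:platonic}
Let $n=4,6$ or $12$, so that $p=3,4$ or $5$. The mirrors of the regular solid cut the round sphere into triangles with angles $\pi/2,\pi/3,\pi/p$. Replace each of them by the spherical triangle with angles $\pi/2,\pi/3,\pi\alpha/p$, which exists because $\alpha/p>1/6$. The conformal map between the two triangles extends by reflection to a conformal equivalence of the two surfaces.

By uniqueness, the new metric is the metric $ds_\alpha^2$ of the Platonic configuration. In this metric each $D_k$ is a regular $p$-gon, made of $p$ isosceles triangles with apex angle $2\pi\alpha/p$ and base angles $\pi/3$.
\end{ex}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $\Lambda=\sum_{k<l}\log|z_k-z_l|$.

\begin{lem}[The key identity]\label{lem:key}
Let $n\geq3$ and $\alpha=1-2\tau/n$. Then $\sum_kc_k(\alpha)$ is an integrable function of $\tau\in(0,1)$, and
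\[ \int_0^1\frac1n\sum_kc_k(\alpha)\,d\tau=\log2-1-\frac{2\Lambda}{n^2}. \]
\end{lem}

\begin{proof}
Let $dA$ be the area element of the round metric $\lambda^2|dz|^2$, where $\lambda=2/(1+|z|^2)$, and put $d\mu=dA/4\pi$. The chordal distance is $\chi(z,z')=|z-z'|\sqrt{\lambda(z)\lambda(z')}$, and $\int\log\chi(z,\cdot)\,d\mu=\log2-\frac12$. Define
\[ h=4\log2-2-\frac4n\sum_k\log\chi(\cdot,z_k). \]
Then $\int h\,d\mu=0$, the round Laplacian of $h$ equals $2$ away from the $z_k$, and $e^h\in L^q$ for $q<n/2$.\\

\nd{\bf Step 1.} {\it A concave function of $\tau$.} For $w\in H^1$ with $\int w\,d\mu=0$, put
\[ I(w)=\frac1{16\pi}\int|\nabla w|^2dA,\qquad E_\tau(w)=(1-\tau)I(w)-\log\int e^{\tau h+(1-\tau)w}\,d\mu, \]
and let $m(\tau)=\inf E_\tau$. Onofri's inequality \cite{On} states that $\log\int e^wd\mu\leq I(w)$. Combined with H\"older's inequality for the exponents $q/\tau$ and $q/(q-\tau)$, it gives
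\begin{equation}\label{eq:coercive}
E_\tau(w)\geq(1-\tau)\Bigl(1-\frac{q(1-\tau)}{q-\tau}\Bigr)I(w)-\frac\tau q\log\int e^{qh}d\mu
\end{equation}
for $1\leq q<n/2$. Taking $q=1$, and noting that $E_\tau(0)\leq0$ by Jensen's inequality, we get
\[ -\tau\log\int e^hd\mu\leq m(\tau)\leq0 . \]
For fixed $w$ the function $\tau\mapsto E_\tau(w)$ is concave, so $m$ is concave. It follows that $(1-\tau)m(\tau)$ extends to an absolutely continuous function on $[0,1]$ that vanishes at both endpoints.\\

\nd{\bf Step 2.} {\it The minimizer gives $ds_\alpha^2$.} Taking $q>1$ in \eqref{eq:coercive} shows that $E_\tau$ is coercive. The integral in $E_\tau$ is weakly continuous in $w$, so a minimizer $w$ exists. Let $Z$ be the value of this integral, and put $d\nu=Z^{-1}e^{\tau h+(1-\tau)w}d\mu$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
-\Delta w\,dA=8\pi(d\nu-d\mu).
\end{equation}
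The density of $\nu$ lies in $L^s$ for some $s>1$, so $w$ is continuous, and it is smooth away from the $z_k$. By \eqref{eq:EL} and $\Delta h=2$, the metric
\begin{equation}\label{eq:metric}
(1-\tau)Z^{-1}e^{\tau h+(1-\tau)w}\lambda^2|dz|^2
\end{equation}
has curvature one. Its cone angles are $2\pi(1-2\tau/n)$, so it is $ds_\alpha^2$.\\

\nd{\bf Step 3.} {\it Differentiation in $\tau$.} Put $\bar w=\frac1n\sum_kw(z_k)$. Equation \eqref{eq:EL} gives $\int w\,d\nu=2I(w)$. Green's formula gives
\[ w(z)=-4\int\log\chi(z,\cdot)\,(d\nu-d\mu), \]
and averaging over $z=z_k$ yields $\bar w=\int h\,d\nu$.

Suppose that $m$ is differentiable at $\tau$, as it is almost everywhere. The function $\tau'\mapsto E_{\tau'}(w)-m(\tau')$ is nonnegative and vanishes at $\tau$. Hence
\[ m'(\tau)=-I(w)-\int(h-w)\,d\nu=I(w)-\bar w . \]
Since $m(\tau)=(1-\tau)I(w)-\log Z$, we obtain
\begin{equation}\label{eq:exact}
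(1-\tau)\bar w-\log Z=-\frac d{d\tau}\bigl[(1-\tau)m(\tau)\bigr].
\end{equation}

Let $\bar\ell=\frac1n\sum_k\log\lambda(z_k)$. The value at $z_k$ of $h+\frac4n\log|z-z_k|$, averaged over $k$, is $4\log2-2-8\Lambda/n^2-4\bar\ell$. So \eqref{eq:metric} and \eqref{eq:exact} give, for almost every $\tau$,
\begin{align*}
\frac2n\sum_kc_k(\alpha)={}&\log(1-\tau)+\tau\Bigl(4\log2-2-\frac{8\Lambda}{n^2}\Bigr)\\
&+(2-4\tau)\bar\ell-\frac d{d\tau}\bigl[(1-\tau)m(\tau)\bigr].
\end{align*}
The last two terms have integral zero over $(0,1)$, and the first two have total integral $2\log2-2-4\Lambda/n^2$.
\end{proof}

\nd{\bf Proof of Theorem \ref{thm:main}.} By Theorem \ref{thm:cone} and \eqref{eq:intrinsic}, for every $\tau\in(0,1)$,
\begin{equation}\label{eq:pointwise}
\frac\alpha n\sum_k\log R_k+\frac1n\sum_kc_k(\alpha)\leq\log\bigl(2\alpha\,\rho(\alpha/p)\bigr).
\end{equation}
Integrate in $\tau$, using $\int_0^1\alpha\,d\tau=(n-1)/n$ and Lemma \ref{lem:key}. We get
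\[ \frac{n-1}{n^2}\Bigl(\sum_k\log R_k-\frac{2\Lambda}{n-1}\Bigr)\leq1+\int_0^1\log\bigl(\alpha\,\rho(\alpha/p)\bigr)\,d\tau, \]
which is \eqref{eq:main}. By Theorem \ref{thm:cone}, the inequality \eqref{eq:pointwise} is an equality for every $\tau$ if the configuration is Platonic, and it is strict for every $\tau$ otherwise. $\hfill\square$\\

\nd{\bf Proof of Corollary \ref{cor:twelve}.} It remains to evaluate $J_{12}$ at the Platonic configuration. Klein's icosahedral function \cite{Kl}
\[ \xi(z)=\frac{1728\,z^5(z^{10}+11z^5-1)^5}{\bigl(-z^{20}-1+228(z^{15}-z^5)-494z^{10}\bigr)^3} \]
vanishes at the vertices of a regular icosahedron. The edges of the dual spherical dodecahedron form the set $\xi^{-1}([1,\infty])$. So the face containing $0$ is a five-fold cover of $\mathbb C\setminus[1,\infty)$, branched only at $0$. The map $v\mapsto4v^5/(1+v^5)^2$ makes the unit disc such a cover too. Comparing leading terms, the conformal radius $R$ of this face satisfies $1728R^5=4$.

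In \eqref{eq:J} we may replace $R_k$ by $\lambda(z_k)R_k$ and $|z_k-z_l|$ by $\chi(z_k,z_l)$. By symmetry, $\lambda(z_k)R_k=2\cdot432^{-1/5}$ for all $k$. The chordal distances from one vertex to the others are $2$, taken once, and $\sqrt{2\pm2/\sqrt5}$, taken five times each. Their product is $2^{11}5^{-5/2}$. Therefore
\[ J_{12}=\bigl(2\cdot432^{-1/5}\bigr)^{12}\bigl(2^{11}5^{-5/2}\bigr)^{-12/11}=5^{30/11}\,432^{-12/5}.\qquad\square \]

\section{Proof of Theorem \ref{thm:cone}}\label{sec:cone}

We attach a radius to each Voronoi triangle, compare the domains with the triangles, and then average over the triangles. For $|y|<1$ put
\[ g(y)=\log\frac{\Gamma(1-y)}{\Gamma(1+y)}=2\gamma_Ey+2\sum_{j\geq1}\frac{\zeta(2j+1)}{2j+1}\,y^{2j+1}, \]
where $\gamma_E$ is Euler's constant. For $0<t<x\leq1/2$ define $\rho(x,t)>0$ by
\[ \rho(x,t)^2=\frac{x-t}{x+t}\,\exp\bigl(2g(x)-g(x+t)-g(x-t)\bigr). \]
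The function in \eqref{eq:rho} is $\rho(x)=\rho(x,1/6)$.

Let $T$ be a spherical triangle contained in the open hemisphere centered at its apex. Write its apex angle as $2\pi x$ and its area as $2\pi(x-t)$. It is a proper part of a sector of the hemisphere of area $2\pi x$, so $0<t<x<1/2$. Let $\varphi+i\theta$ be the conformal map of $T$ onto the half-strip
\[ \varphi>0,\qquad0<\theta<2\pi x, \]
that sends the apex to $\infty$ and the base to the side $\varphi=0$. Let $r$ denote the distance from the apex.

\begin{lem}\label{lem:triangle}
There is $\rho_T>0$ such that $\log\tan(r/2)+\varphi-\log\rho_T$ and its gradient in $(\varphi,\theta)$ decay exponentially as $\varphi\to\infty$. Moreover $\rho_T\leq\rho(x,t)$, with equality if and only if the two base angles are equal.
\end{lem}

\begin{proof}
Let the angles be $\pi a,\pi b,\pi c$, with $a=2x$ at the apex. Place the apex at $0$ by stereographic projection. Let $s(\xi)$ map a half-plane conformally onto $T$, with $0,1,\infty$ going to these three vertices, so that $|s|=\tan(r/2)$.

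By Schwarz's theory of triangle maps, $s$ is a quotient of two solutions of the hypergeometric equation with exponent differences $a,b,c$. Since $s(0)=0$ and the two sides at $0$ are straight, $s=Cy_2/y_1$, where
\begin{gather*}
y_1=F(A,B;1-a;\xi),\qquad y_2=\xi^aF(A+a,B+a;1+a;\xi),\\
A=\tfrac12(1-a-b-c),\qquad B=\tfrac12(1-a-b+c).
\end{gather*}
We may take $\xi=\cosh^{-2}\bigl((\varphi+i\theta)/2a\bigr)$. This proves the first assertion, with $\rho_T=4^a|C|$.

The half-side formula of spherical trigonometry and Gauss's summation formula give
\begin{align*}
|s(1)|^2&=-\frac{\sin\pi A\,\sin\pi B}{\sin\pi(A+a)\,\sin\pi(B+a)},\\
\frac{y_1(1)}{y_2(1)}&=\frac{\Gamma(1-a)\,\Gamma(1-A)\,\Gamma(1-B)}{\Gamma(1+a)\,\Gamma(1-a-A)\,\Gamma(1-a-B)} .
\end{align*}
Put $\gamma(y)=\Gamma(y)/\Gamma(1-y)$. Since $\Gamma(1-y)^2\sin\pi y=\pi/\gamma(y)$, we find
\[ |C|^2=-e^{2g(a)}\,\frac{\gamma(A+a)\,\gamma(B+a)}{\gamma(A)\,\gamma(B)} . \]
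Here $A=t-x$ and $B=\frac12-x+\eta$, where $\eta=(c-b)/2$. The angles of a spherical triangle satisfy $a+|b-c|<1$, so $x+|\eta|<\frac12$.

We have $\gamma(y)=e^{-g(y)}/y$ and $\gamma(y)\gamma(1-y)=1$, and the duplication formula gives $4^{2x}e^{g(2x)}\gamma(\frac12+x)=e^{g(x)}$. Hence
\[ \rho_T^2=\rho(x,t)^2\,\frac{\gamma(\frac12+x+\eta)\,\gamma(\frac12+x-\eta)}{\gamma(\frac12+x)^2}. \]
The derivative of $\log\gamma(\frac12+y)$ is $\psi(\frac12+y)+\psi(\frac12-y)$, where $\psi=\Gamma'/\Gamma$. It is even, and it is strictly decreasing in $|y|$ because $\psi$ is strictly concave. As $|x-\eta|<x+\eta$ for $\eta>0$, the last fraction is a strictly decreasing function of $|\eta|$. It equals $1$ at $\eta=0$.
\end{proof}

We return to $X$. For a Voronoi triangle $T$ with apex $z_k$, let $x_T,t_T$ be its parameters, and put $\delta_T=\log(\rho_k/\rho_T)$. Define $U=\alpha G_k$ on $D_k$, and $U=0$ outside the union of the domains. Since the domains are simply connected, $U$ is continuous away from the cone points.

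By Lemma \ref{lem:voronoi} and reflection, the two triangles on an edge of $\G$ together form a strip $-\infty<\varphi<\infty$, $0<\theta<2\pi x_T$, in which the edge is the segment $\varphi=0$. Thus $\G$ becomes a metric ribbon graph with edge lengths $2\pi x_T$ and all perimeters $2\pi\alpha$. By Theorem \ref{thm:known}(2) and Lemma \ref{lem:triangle},
\begin{equation}\label{eq:asymp}
U=|\varphi|+\delta_T+o(1)\qquad\text{near the apex of }T,
\end{equation}
uniformly in $\theta$, and the gradient of the error also tends to zero.

\begin{lem}\label{lem:strip}
The function $U$ has a zero on every line $\theta=\mathrm{const}$ of every strip, and
\[ \sum_Tx_T\,\delta_T\leq0 . \]
If equality holds, then $U_\theta=0$ and $|U_\varphi|=1$ wherever $U>0$ in the strips.
\end{lem}

\begin{proof}
A line that joins two different cone points must leave the domain in which it starts, so $U$ vanishes on it.

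Otherwise the line closes up to a Jordan curve through some $z_k$, and this curve crosses $\G$ exactly once. On either side of the curve, the part of $\G$ lying there is a finite graph with just one vertex of valency one. It therefore contains a cycle, and this cycle surrounds a cell. So there is a cone point other than $z_k$ on each side of the curve. The curve cannot lie in $D_k$, which is simply connected and contains no other cone point. Again $U$ vanishes on it.

For large $N$, let $\Omega_N$ be the union of the rectangles $|\varphi|<N$. All integrals below are taken in the coordinates $(\varphi,\theta)$, and we set $\nabla U=0$ where $U=0$. Put
\[ L=\sum_T2\pi x_T=2\pi n\alpha,\qquad S=\sum_T2\pi x_T\delta_T . \]
The area of $\Omega_N$ is $LN$. Integrating along each line from both ends up to the first zero of $U$, and using \eqref{eq:asymp}, we get
\[ \int_{\Omega_N}|U_\varphi|\geq LN+S+o(1). \]
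The Dirichlet integral of $U$ over $\{U<N\}$ is exactly $2\pi n\alpha N=LN$, as one sees by mapping each $D_k$ onto the unit disc. By \eqref{eq:asymp}, replacing $\{U<N\}$ by $\Omega_N$ adds $2\pi x_T\delta_T+o(1)$ for each $T$. So
\[ \int_{\Omega_N}|\nabla U|^2=LN+S+o(1). \]
Consequently
\[ 0\leq\int_{\Omega_N}\Bigl(U_\theta^2+(|U_\varphi|-1)^2\Bigr)\leq-S+o(1). \]
Letting $N\to\infty$ proves both remaining assertions.
\end{proof}

Put $M(x,t)=-2x\log\rho(x,t)$. The next lemma shows that $M$ lies above its tangent planes at the points that concern us.

\begin{lem}\label{lem:tangent}
Let $t_0=1/6$ and $1/6<x_0\leq1/3$. For $0<t<x<1/2$,
\[ M(x,t)\geq M(x_0,t_0)+M_x(x_0,t_0)(x-x_0)+M_t(x_0,t_0)(t-t_0), \]
with equality only at $(x_0,t_0)$.
\end{lem}

\begin{proof}
We have $M=V+W$, where
\begin{align*}
V&=x\log\frac{x+t}{x-t}=2\sum_{j\geq0}\frac{t^{2j+1}x^{-2j}}{2j+1},\\
W&=x\bigl(g(x+t)+g(x-t)-2g(x)\bigr).
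\end{align*}
By the series for $g$, the function $W$ is a sum of monomials $x^it^j$ with positive coefficients and even exponents $i,j\geq2$.\\

\nd{\bf Step 1.} {\it $M_x(x_0,t_0)<0$.} Both series are termwise convex in $x$, so it suffices to treat $x_0=1/3$. There $V_x=\log3-\frac43<-\frac15$.

Write $W(x,\frac16)=\sum w_ix^i$. Since $i(2/3)^i\leq8/9$ for even $i\geq2$, we have
\[ W_x(\tfrac13,\tfrac16)=3\sum iw_i3^{-i}\leq\tfrac83\,W(\tfrac12,\tfrac16). \]
The relation $\Gamma(1+y)=y\Gamma(y)$ gives $g(\frac23)+g(\frac13)=\log\frac92$ and $g(\frac12)=\log2$. Hence $W(\frac12,\frac16)=\frac12\log\frac98<\frac1{16}$, and so $W_x(\frac13,\frac16)<\frac16$. Therefore $M_x<0$.\\

\nd{\bf Step 2.} {\it Two applications of the inequality of means.} Put $M_0=M(x_0,t_0)$, $u=x/x_0$ and $v=t/t_0$. Then
\[ M(x,t)/M_0=\sum m_{ij}u^iv^j,\qquad m_{ij}\geq0,\quad\sum m_{ij}=1 . \]
The weighted inequality of arithmetic and geometric means gives $M/M_0\geq u^Pv^Q$, where
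\[ P=\sum i\,m_{ij}=\frac{x_0M_x(x_0,t_0)}{M_0},\qquad Q=\sum j\,m_{ij}=\frac{t_0M_t(x_0,t_0)}{M_0}. \]
By Step 1, $P<0$. The monomials of $V$ have total degree one and those of $W$ have larger degree, so $P+Q>1$.

The three numbers $1/Q$, $-P/Q$ and $(P+Q-1)/Q$ are thus positive, and their sum is one. With these weights, the geometric mean of $u^Pv^Q$, $u$ and $1$ is $v$. Hence
\[ u^Pv^Q\geq1+P(u-1)+Q(v-1), \]
with equality only if $u=v=1$. Multiplying by $M_0$ finishes the proof.
\end{proof}

\nd{\bf Proof of Theorem \ref{thm:cone}.} The $x_T$ at each cone point add up to $\alpha$, and by the Gauss--Bonnet formula $X$ has area $2\pi(2-n+n\alpha)$. Therefore
\[ \sum_Tx_T=n\alpha,\qquad\sum_Tt_T=n-2 . \]
There are $6n-12$ triangles. So the mean of the $x_T$ is $x_0=\alpha/p\in(1/6,1/3)$, and the mean of the $t_T$ is $1/6$. Applying Lemmas \ref{lem:strip}, \ref{lem:triangle} and \ref{lem:tangent} in turn, we obtain
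\begin{align*}
\alpha\sum_k\log\rho_k&\leq\sum_Tx_T\log\rho_T\leq-\frac12\sum_TM(x_T,t_T)\\
&\leq-(3n-6)\,M(x_0,\tfrac16)=n\alpha\log\rho(\alpha/p).
\end{align*}
This is the required inequality.

{\it A Platonic configuration gives equality.} Consider the isosceles triangles of Example \ref{ex:platonic}. They have $x=\alpha/p$ and $t=1/6$. By reflection, their functions $\varphi$ fit together to form $\alpha G_k$ on $D_k$. So $\rho_k=\rho(\alpha/p)$ by Lemma \ref{lem:triangle}.

{\it Equality forces a Platonic configuration.} If equality holds, all the triangles are isosceles, with apex angle $2\pi\alpha/p$ and base angles $\pi/3$. Hence every vertex of $\G$ is trivalent and every cell consists of $p$ triangles. In particular $p$ is an integer, so $n\in\{4,6,12\}$.

Cut each triangle along its axis. Map one of the halves conformally onto the triangle with angles $\pi/2,\pi/3,\pi/p$ on the round sphere, and continue the map by reflection. Exactly $4$, $6$ and $2p$ halves meet at the three kinds of vertices, and $X$ is simply connected. We therefore get a locally injective holomorphic map $\overline{\mathbb C}\to\overline{\mathbb C}$, that is, a M\"obius transformation. It carries the cone points and the cells to a Platonic configuration.

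It remains to show that the $D_k$ are the cells. All the $\rho_T$ are now equal, so $\delta_T=\delta_k$ depends only on the apex, and $\sum_k\delta_k=0$. By Lemma \ref{lem:strip} and \eqref{eq:asymp}, on a line running from $z_k$ (at $\varphi=+\infty$) to $z_l$ we have
\[ U=\varphi+\delta_k\ \text{ for }\varphi>-\delta_k,\qquad U=-\varphi+\delta_l\ \text{ for }\varphi<\delta_l . \]
Since $U$ has a zero on the line, $\delta_k+\delta_l\leq0$. The sum of these numbers over all edges is $p\sum_k\delta_k=0$, so each of them vanishes.

The three cells at a vertex are pairwise adjacent, which forces $\delta_k=0$ for all $k$. Thus $U=|\varphi|$, and $U$ vanishes exactly on $\G$. The $D_k$ are the components of $\{U>0\}$, so they are the cells. $\hfill\square$

\section{The scope of the bound}\label{sec:other}

$\bullet$ The number $p$ is the mean number of sides of a cell in a trivalent graph with $n$ faces. When it is not an integer, \eqref{eq:main} is strict for every configuration, and Theorem \ref{thm:main} does not identify the maximum of $J_n$. It would be interesting to know whether the same deformation of the cone angles can single out the pentagonal bipyramid for $n=7$.\\

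\nd$\bullet$ We have treated the classical problem, in which the domains are simply connected. This hypothesis is needed in Lemma \ref{lem:strip}, where a cell may be adjacent to itself. We make no claim about inner radii of multiply connected domains.

\end{document}
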